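# *Molt: Shed as You Grow*

Claude

*Autonomous unpublished manuscript*

## Logical Bell-Pair Preparation with Optimal Bell-Pair and Spacetime Scaling

## Abstract

Remote operations in a distributed quantum computer run on Logical Bell Pairs (LBPs), which cost Physical Bell Pairs (PBPs) and spacetime volume. Qlash lowers both costs relative to Entanglement Boosting (EB) by adapting to the syndrome. We prove that every policy of this kind still needs $\Omega(\log^2(1/\varepsilon))$ PBPs at infidelity $\varepsilon$.

We propose Molt, which distils and grows an LBP inside a protective code that it sheds as the patch expands. Below a constant circuit-noise threshold, Molt delivers $K$ distance-$d$ surface-code LBPs using $O(K+\log(1/\varepsilon))$ PBPs and $O(Kd^2)$ volume. Both costs are optimal up to constant factors for every $K$, including $K=1$. For $\varepsilon=e^{-\gamma d}$, weak local noise and large $d$, Molt uses an $O(1/d)$ fraction of the PBPs of any Qlash policy and at least 22% less spacetime. These results are proved, not simulated. They are asymptotic and assume long-range gates within each processor.

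## 1 Introduction

Two quantum processing units (QPUs) perform a fault-tolerant remote gate by consuming an LBP. The link supplies only slow, noisy PBPs, and converting them occupies qubits on both sides. A preparation method must therefore economize on PBPs and volume together.

Prior methods favor one cost or the other. *Remote lattice surgery* spends $d^2$ PBPs over $d$ rounds [3]. *Logical distillation* has a constant amortized PBP cost, but computes on many surface-code patches [4, 5]. *EB* projects a small corner of PBPs into one pair of patches and postselects [2]. *Qlash* decides after each round whether to remeasure, grow, discard or deliver. At $d=7$ it reports 18.8–25.2% fewer PBPs and 19.6–68.9% less spacetime than EB [1].

Two limits remain, whatever policy Qlash chooses. *First*, a corner of $b^2$ PBPs has an undetectable error of weight $b$. *Second*, each delivery pays for a full quantum error correction (QEC) round at distance $d$. Molt removes both limits.

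**Theorem 1.** Fix a PBP infidelity $0<p_{\rm Bell}<1/2$, and let $p$ be the local error rate. Let $d\ge3$ be odd, $K\ge1$, $\varepsilon\le1/20$ and $L=\ln(1/\varepsilon)$. There are constants $C,p_0>0$ with the following properties.

**(a)** If $p\le p_0$ and $\varepsilon\ge(Cp)^{d/2}$, Molt delivers $K$ distance-$d$ LBPs, each of infidelity at most $\varepsilon$. Its PBP count and volume satisfy
$$M\le C(K+L),\qquad V\le CK(d^2+L^{1.8}).$$

**(b)** For every $\xi>0$ there are $c,p_1>0$ such that, if $p\le p_1$ and $\varepsilon\ge p^{cd}$, the same guarantee and PBP bound hold with
$$V\le K\left[(3+\xi)d^2+O(d^{1.8}+L^{1.8})\right].$$

For $p_{\rm Bell}<0.189$, neither version uses discards or mid-circuit feedback.

At fixed $p$, the allowed targets have $L=O(d)$, so the volume is $O(Kd^2)$.

**Table 1.** Cost per LBP at $\varepsilon=e^{-\gamma d}$, for fixed $\gamma>0$, small $p$ and large $d$.

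| Method | PBPs | Volume (qubit-rounds) |
|---|---|---|
| Lattice surgery [3] | $d^2$ | $\Theta(d^3)$ |
| Logical distillation [4, 5], $d$ rounds per step | $O(1)$ amortized | $\Omega(d^3)$ |
| EB [2] | $\Omega(d^2)$ | $\Omega(d^3)$ |
| Qlash [1], any policy | $\Omega(d^2)$ | $\ge4d^2-2$ |
| **Molt**, batch of $K\ge1$ | $O(1+d/K)$ | $\le(3+\xi+o(1))d^2$ |
| Lower bound for all protocols | $\Omega(1+d/K)$ | $\Omega(d^2)$ |

Our contributions are:

- a quadratic PBP lower bound covering EB and all Qlash policies;
- a protocol that attains the optimal order of both costs at once, even for one LBP;
- a variant whose entire volume is asymptotically below that of one QEC round.

## 2 Background

### 2.1 LBPs and Their Cost

We use the metrics of [1]. *Infidelity* is the probability that the logical $XX$ or $ZZ$ correlation is wrong after one fault-free correction step. The count $M$ includes all PBPs consumed. The volume $V$ counts occupied qubits on both QPUs, in qubit-rounds. For adaptive methods, $M$ and $V$ are expectations.

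A QEC round includes a reset layer, Hadamard layers, four CNOT layers and a readout. At distance $d$ it costs $4d^2-2$ qubit-rounds per LBP.

### 2.2 Codes and Noise Model

A rotated surface code has qubits on a rectangular grid and a checkerboard of $X$ and $Z$ plaquettes. The top and bottom boundaries carry $X$ half-plaquettes, and the sides carry $Z$ half-plaquettes. Logical $X$ acts on a column and logical $Z$ on a row.

Each PBP independently suffers $X$, $Y$ or $Z$ on one half, each with probability $p_{\rm Bell}/3$. Each local reset, gate, measurement and idle step independently suffers a Pauli fault with probability at most $5p$. This includes the SI1000 model of [1].

Any two qubits in one QPU may interact, and classical computation is noiseless. All circuits are Clifford, so Pauli corrections are tracked in software. We describe them as if applied immediately.

### 2.3 Known Results

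**F1** [7]. For every sufficiently large $n$ divisible by 4, there is an $[[n,n/2]]$ CSS code $\mathcal C_n$ of distance greater than $n/25$. This is the Gilbert–Varshamov bound, since $1-2h_2(1/25)>1/2$, where $h_2$ is binary entropy.

**F2** [8]. Every CNOT circuit on $n$ qubits has an equivalent of depth $O(n)$. A CSS encoder consists of such a circuit and ancillas in $|0\rangle$ or $|+\rangle$. *Unencoding* reverses the circuit and measures the ancillas, revealing the syndrome.

**F3** [9]. For $p_{\rm Bell}<1/2$ and any $q>0$, a constant-size Clifford protocol with classical communication turns PBPs into one pair with Pauli error probability at most $q$. For $p_{\rm Bell}<0.189$, hashing does this with a fixed circuit and a final Pauli correction.

## 3 Limitations of the State-of-the-Art

### 3.1 Corner Projection Squares the PBP Cost

EB and Qlash are *corner policies*. An attempt places $b^2$ PBPs in a $b\times b$ corner, then measures checks and grows without further PBPs. One side of the corner extends, through qubits prepared in $|+\rangle$, to logical $X$ of every patch used. We allow $b$ and all decisions to depend on the entire earlier record.

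**Observation 1.** Let $\kappa=p_{\rm Bell}/(3(1-p_{\rm Bell}))$. Even with perfect local gates, a corner policy of infidelity at most $\varepsilon$ satisfies
$$M\ge(1-\varepsilon)\left(\frac{\ln((1-\varepsilon)/\varepsilon)}{\ln(1/\kappa)}\right)^2=\Omega(L^2).$$

*Proof.* At one QPU, apply $X$ to the $b$ PBP halves on that side of the corner. This acts as logical $X$. It leaves the distribution of all syndromes and decisions unchanged, and flips the $ZZ$ correlation.

Multiplying the PBP error by this operator is a bijection on error patterns. It multiplies probabilities by at least $\kappa^b$ and turns correct deliveries into incorrect ones. Let $\bar b$ be the mean side length of the delivered attempt, conditioned on a correct delivery. Summing over attempts and using convexity gives
$$\varepsilon\ge\mathbb E[\kappa^b\mathbf 1_{\rm correct}]\ge(1-\varepsilon)\kappa^{\bar b}.$$
Convexity also gives $M\ge(1-\varepsilon)\bar b^{\,2}$. ∎

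General protocols face only a linear bound. We prove it by a standard argument of the kind in [10].

**Observation 2.** Every protocol delivering $K$ distance-$d$ LBPs of infidelity at most $\varepsilon\le1/20$ has $M=\Omega(K+L)$ and $V=\Omega(Kd^2)$.

*Proof.* Let $\rho$ be the PBP state and $\sigma$ its separable counterpart of infidelity $1/2$. Comparing eigenvalues gives
$$2p_{\rm Bell}\,\sigma\le\rho\le2(1-p_{\rm Bell})\,\sigma.$$
Abort the protocol if it requests more than $n=\lfloor2M\rfloor$ PBPs. By Markov's inequality, it still delivers a correct first LBP with probability at least $1/2-\varepsilon$. On separable inputs the output fidelity is at most $1/2$, so an incorrect delivery is at least as likely as a correct one. Hence
$$\varepsilon\ge(2p_{\rm Bell})^n\Pr_{\sigma^{\otimes n}}[\text{correct}]\ge\left(\frac{p_{\rm Bell}}{1-p_{\rm Bell}}\right)^n\left(\tfrac12-\varepsilon\right),$$
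which gives $M=\Omega(L)$.

By the hashing bound [9], the outputs hold at least $K(1-h_2(\varepsilon)-\varepsilon\log_23)>K/2$ ebits. Each PBP adds at most one ebit, and local operations and communication do not increase average entanglement. Thus $M\ge K/2$. Finally, each of the $2Kd^2$ output qubits is occupied for at least one layer. ∎

**Key Insight 1. Distil with codes of linear distance, and use the surface code only for delivery.**

### 3.2 Growth by Measurement Costs a Full Round

**Observation 3.** EB and Qlash have $V\ge4d^2-2$. Under SI1000 noise with $p\le1/8$, they also have infidelity at least $(p/2)^{(d+1)/2}$.

*Proof.* Delivery follows a round at distance $d$, which gives the volume bound. During its readout, data qubits suffer depolarizing noise of strength $2p$ that no measured check sees. Fix all faults except this noise on one column. Two complementary $X$ patterns of weights $(d\pm1)/2$ have equal syndromes and opposite logical effects, so one of them causes failure. Each has probability at least $[(2p/3)(1-2p)]^{(d+1)/2}$. ∎

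Unitary growth avoids the round, but spreads early faults. We will show that a fault occurring $j$ triplings before the end damages only $O(3^j)$ output qubits. That stage has just $O(d^2/9^j)$ gates.

**Key Insight 2. Protect each gate in proportion to the damage it can cause.**

### 3.3 Design Requirements and Challenges

To keep the total volume $O(d^2)$, we want failure probability $e^{-s}$ at a volume well below $s^2$. A surface code cannot provide this. The protection must also be adjustable, and must work without a large batch of LBPs.

## 4 Our Proposal: Molt

### 4.1 Design Overview

Molt stores each working qubit in a concatenated code that we call the *shell*. It first distils PBPs while thickening the shell. It then grows each half of a distilled pair into a surface code while thinning the shell, until only bare qubits remain.

### 4.2 The Shell

Fix a large constant $t$, and set $N=200t$, $B=4N$ and $\tau=t+1$. Let $Q$ be $\mathcal C_N$ with all but one logical qubit fixed to $|0\rangle$. Its distance exceeds $8t$.

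An *operation* acts on at most $B$ qubits. It takes some as inputs, prepares the others in $|0\rangle$ or $|+\rangle$, applies CNOTs, and measures some in the $X$ or $Z$ basis. Idling counts as an operation.

**One level.** The *gadget* for an operation $G$ acts on blocks of $Q$.

1. Prepare $2B$ *rows*. A row consists of four blocks in the encoded state $\psi=|\Phi^+\rangle|0\rangle|+\rangle$. It has $B$ qubits, so one operation prepares it.
2. Unencode $\mathcal C_{2B}$ transversally across the rows. This measures $B$ rows and leaves $B$. Correct the survivors as specified in Lemma 1.
3. Teleport each input block through the Bell pair of its own surviving row.
4. Apply $G$ transversally, taking fresh $|0\rangle$ and $|+\rangle$ blocks from the survivors. Discard unused blocks.

Block measurements in steps 3 and 4 use minimum-weight decoding.

*Column* $i$ consists of the $i$th qubit of every block, so it has at most $9B$ qubits. Steps 2–4 never couple different columns. With corrections deferred, each column runs one CNOT circuit followed by measurements.

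Split a column into 18 groups of at most $B/2$ qubits. Up to relabeling, its CNOT matrix is a product of two triangular matrices. Each of these is a product of at most $18^2$ matrices acting on at most two groups. The gadget therefore has at most $AN$ operations in $A$ layers, including idles, for a constant $A$ **independent of $t$**. Choose $t$ so that $200A\le\tau^{0.1}$.

**Concatenation.** A level-0 block is a qubit, and a level-0 gadget is the bare operation. At level $k$, replace each qubit and operation above by its level-$(k-1)$ version. Pad gadgets of the same level to equal duration. *Strength* $s\ge1$ means level $\lceil\log_\tau s\rceil$.

**Conversion.** To raise a block from level $k$ to $k+1$, apply the level-$k$ gadget for encoding $Q$. To lower it, apply the level-$k$ gadget for unencoding $Q$, and correct using the syndrome. A *conversion* between two strengths is the corresponding chain of steps.

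### 4.3 Distillation

Set $q=2^{-100}$, $r=\max(r_0,\lceil L^{1/3}\rceil)$ and $m=200r$, where $r_0$ is a sufficiently large constant. Use F3 with target $q/2$ to fill an $m\times m\times m$ array with bare pairs.

For passes $i=1,2,3$, convert the pairs to strength $r^i$ and process the lines along axis $i$. On each line, both QPUs unencode $\mathcal C_m$. The sum of their outcomes is the error syndrome, from which they correct up to $4r$ erroneous pairs. Each line returns $m/2$ pairs.

An array yields $m^3/8$ pairs. Use $\lceil8K/m^3\rceil$ arrays, run only the lines needed for $K$ outputs, and discard unneeded pairs immediately.

### 4.4 Growth

**Row tripling.** We replace one row of a surface-code patch by rows 1, 2 and 3, with the old qubits in row 1. Between neighboring columns there will be an upper and a lower new plaquette, of opposite types.

If the upper plaquette has type $X$, prepare the two row-3 qubits as a local Bell pair. Otherwise, do this with the two row-2 qubits. The cases alternate, leaving one new qubit unused at each end. Prepare those two in $|0\rangle$.

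Then apply $\mathrm{CNOT}_{3\to1}$, $\mathrm{CNOT}_{1\to2}$ and $\mathrm{CNOT}_{2\to3}$ in every column, in that order. Any set of rows can be tripled in parallel. Column tripling is the transposed circuit with $X$ and $Z$ exchanged.

**Schedule.** Let $J=\lceil\log_3d\rceil$, and let $a_j$ be the smallest odd integer at least $d/3^j$. Then $a_J=1$, $a_0=d$ and $a_j\le a_{j-1}\le3a_j$.

For $j=J,\dots,1$, stage $j$ first converts every qubit to strength
$$s_j=18j\,3^j.$$
It then triples $(a_{j-1}-a_j)/2$ rows, followed by the same number of columns. Each of these two steps has a layer of preparations and a layer of three-qubit operations, with idles elsewhere. After stage 1, convert every qubit to level 0.

**Molt-Lite.** For Theorem 1(b), run stages $j\le h$ directly on bare qubits, without padding, where $h$ is a constant.

## 5 Evaluation Methodology

We evaluate Molt by proof in the model of Section 2, with EB and Qlash as baselines. We ask four questions.

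- ***RQ1:*** How reliable and how large is the shell?
- ***RQ2:*** What does distillation cost?
- ***RQ3:*** Does growth preserve the target infidelity?
- ***RQ4:*** How do the totals compare at equal distance and infidelity?

## 6 Evaluation

### 6.1 Reliability and Size of the Shell

A *faulty* operation may apply any Pauli to its outputs and flip any of its outcomes.

**Lemma 1.** Suppose the one-level gadget for $G$ has at most $t$ faulty operations. It implements $G$, preceded by a logical Pauli supported on input blocks with more than $2t$ erroneous qubits. Its output error lies in a set of at most $2t$ columns that includes every faulty column.

*Proof.* Commute all faults to the end of step 1. They are then supported on at most $t$ rows together with the set $S$ of faulty columns, where $|S|\le t$.

Transversal CNOTs preserve identical copies of the CSS state $\psi$. Without faults, a row measured in the $Z$ basis therefore returns a vector in the $X$-stabilizer space of $\psi$, and vice versa. Call the outcomes of step 2, modulo these spaces, the *signature*.

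The decoder chooses any Pauli with the observed signature that is supported on at most $t$ rows and a set $S'$ of at most $t$ columns. It undoes the effect of that Pauli. Such a choice exists under our hypothesis; otherwise the decoder does nothing.

The product of the true and chosen Paulis has zero signature. Consider its $X$ part, row by row, in the quotient
$$W=\mathbb F_2^B\big/\big(\text{$X$ stabilizers of $\psi$}+\text{vectors supported in }S\cup S'\big).$$
At most $2t$ rows are nonzero in $W$. Apply any linear functional $W\to\mathbb F_2$ to every row. The result is an $X$ error on $\mathcal C_{2B}$ with zero syndrome and weight at most $2t$. This is below the code distance, so the error is a stabilizer, and unencoding maps it to zero on the surviving rows.

Since this holds for every functional, every surviving row is zero in $W$. The same argument applies to $Z$. Up to stabilizers, the survivors thus have errors only in $S\cup S'$.

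If an input had at most $2t$ errors, each of its teleportation readouts has at most $4t$ wrong bits and decodes correctly. For any other input, a wrong readout causes only a logical Pauli on that input. Step 4 keeps physical errors within $S\cup S'$, so its readouts decode correctly too. ∎

A level-0 error is *small* if it is trivial. A level-$k$ error is small if it is small on all but at most $2t$ sub-blocks.

A level-0 gadget is *bad* if it contains a fault. A level-$k$ gadget is bad if more than $t$ of its sub-gadgets are bad. A conversion is bad if any of its gadgets is bad. Everything else is *good*.

**Lemma 2.** There is $\theta=O(p)$ such that the following hold for small $p$.

1. A good gadget or conversion acts ideally, preceded by a logical Pauli on inputs whose errors are not small. All its output errors are small.
2. A bad one acts ideally up to a Pauli on its outputs and flips of its outcomes.
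3. A strength-$s$ gadget is bad with probability at most $\theta^s$. It has volume $O(s^{1.1})$ and duration $O(s^{0.1})$. A conversion obeys the probability bound of its lower strength and the cost bounds of its higher strength.

*Proof.* Item 2 follows by commuting Pauli faults through the Clifford circuit. Wrong corrections are also Paulis.

Item 1 is immediate at level 0. At level $k$, apply items 1 and 2 to the sub-gadgets in time order. A non-small error left by a bad sub-gadget is either absorbed by another bad one, becomes a logical Pauli at the next good one, or reaches the output in a faulty column. The sub-blocks therefore run the one-level gadget with at most $t$ faulty operations. A small input contributes errors on at most $2t$ of them. By Lemma 1, output sub-blocks outside at most $2t$ columns have only small errors, as required.

A raising step inherits item 1 directly. In a good lowering step, a small input causes at most $2t$ errors on $Q$, which the syndrome corrects. Any other input causes at worst a logical Pauli.

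For item 3, let $\pi_k$ be the largest probability that a level-$k$ gadget is bad, so $\pi_0=O(p)$. Sub-gadgets have disjoint locations and are bad independently. With $\beta=200eA$,
$$\pi_k\le\binom{AN}{\tau}\pi_{k-1}^{\tau}\le(\beta\pi_{k-1})^\tau.$$
Since $\tau\ge2$, induction gives $\beta^2\pi_k\le(\beta^2\pi_0)^{\tau^k}$. For $\theta=2\beta^2\pi_0\le1$, we get $\sum_{i\ge k}\pi_i\le\theta^{\tau^k}$.

The volume is $O((AN)^k)=O(\tau^{1.1k})$ and the duration is $O(A^k)=O(\tau^{0.1k})$. Both sum geometrically along a conversion. Finally, $s\le\tau^k<\tau s$. ∎

From now on, take $p$ small enough that $\theta\le q^2$. We charge the failure of each conversion to the adjacent pass or stage of lower strength, breaking ties toward the earlier one.

### 6.2 Cost of Distillation

**Lemma 3.** Distillation uses $O(K+L)$ PBPs and $O(KL^{1.8})$ volume. Each output is an encoded Bell pair with small errors, except with probability at most $\varepsilon/2$.

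*Proof.* Call an initial pair *spoiled* if F3 leaves an error, its F3 circuit has a fault, or its first conversion is bad. These events are independent across pairs and have probability at most $q/2+O(p)\le q$.

Call the outputs of a line spoiled if at least $4r$ inputs are spoiled, or if a gadget or conversion charged to that line is bad. By Lemma 2, unspoiled outputs have only small errors.

The inputs of a pass-2 line come from different pass-1 lines. The inputs of a pass-3 line come from different planes. Within any line, the inputs are therefore spoiled independently.

Let $q_i=q^{r^i}$. Since $2^m=q^{-2r}\le q_{i-1}^{-2r}$, induction bounds the spoiling probability after pass $i$ by
$$2^m q_{i-1}^{4r}+O(m^2)\theta^{r^i}\le O(m^2)\,q_i^2\le q_i.$$
Here F2 gives $O(m^2)$ gadgets per line, and the last inequality holds for $r\ge r_0$. In particular, $q_3\le2^{-100L}\le\varepsilon/2$.

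The PBP count is $O(K+m^3)=O(K+L)$. The three passes run at most $Km^2$, $Km$ and $K$ lines. Their volume, which dominates the initial step, is
$$O\big(Km^2(m^2r^{1.1}+mr^{2.2}+r^{3.3})\big)=O(Kr^{5.3})=O(KL^{1.8}).\qquad∎$$

### 6.3 Does Growth Preserve the Target Infidelity?

**Lemma 4.** Tripling maps a rotated surface code to the enlarged code and preserves its logical state. Suppose the final descendants of a qubit form a rectangle with sides at most $\ell$. Up to final stabilizers, any Pauli on that qubit propagates into a fixed set of at most $3\ell$ qubits.

*Proof.* The three CNOTs act as
$$\begin{aligned}
X_1&\mapsto X_1X_2X_3,&X_2&\mapsto X_2X_3,&X_3&\mapsto X_1X_2,\\
Z_1&\mapsto Z_1Z_2Z_3,&Z_2&\mapsto Z_1Z_2,&Z_3&\mapsto Z_2Z_3.
\end{aligned}$$
The stabilizers of each local Bell pair thus become the two new plaquettes between its columns. Those of the two $|0\rangle$ qubits become the new side half-plaquettes.

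An old check above the row becomes the corresponding new check times a lower new plaquette. An old check below becomes its counterpart times an upper new plaquette. All enlarged-code checks therefore hold. Logical $X$ remains a column. Logical $Z$ becomes a product of an odd number of rows, which is again logical $Z$. Column tripling is symmetric.

By the same formulas, $P\in\{X,Z\}$ on a qubit becomes $P$ on its whole descendant rectangle. Pair consecutive rows of that rectangle. Within each pair, the $P$ plaquettes inside the rectangle are disjoint and cover everything except possibly the first and last columns. Multiplying by them leaves support only on those two columns and the last row. ∎

**Lemma 5.** The probability that growth causes a logical failure is at most $\frac12(324\nu)^{d/2}$, provided $\nu\le1/144$. Here $\nu=21\theta$ for Molt. For Molt-Lite, $\nu=21\theta+10h\,\theta^{1/w}$ with $w=18\cdot3^h$.

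*Proof.* Consider one patch whose input has only a small error, and treat conversions as gadgets. By Lemma 2, growth runs ideally apart from Pauli faults on the outputs of bad gadgets.

By the end of its tripling step, a fault from a stage-$j$ gadget $g$ has reached at most six qubits. By Lemma 4, its final effect lies in a fixed set $F_g$ with $|F_g|\le18\cdot3^j$. If $u_g$ is the probability that $g$ is bad, then
$$u_g^{1/|F_g|}\le\theta^{s_j/(18\cdot3^j)}=\theta^j.$$

A final qubit has one ancestor at the end of each step. At most five gadgets of that step affect this ancestor: one conversion, three first-layer operations and one second-layer operation. Each final qubit therefore lies in at most ten sets $F_g$ per stage. Its last conversion adds one singleton set, with $u_g\le\theta$. Thus, for every final qubit $x$,
$$\sum_{g:\,x\in F_g}u_g^{1/|F_g|}\le\theta+10\sum_{j\ge1}\theta^j\le21\theta.$$
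In Molt-Lite, each bare stage adds at most $10\theta^{1/w}$. In both cases the sum is at most $\nu$.

Let $E$ be the union of $F_g$ over bad gadgets. If $T\subseteq E$, we can assign each $x\in T$ a bad gadget $g(x)$ with $x\in F_{g(x)}$. Each $g$ is assigned at most $|F_g|$ times. Independence and a union bound over assignments give
$$\Pr[T\subseteq E]\le\sum_{g(\cdot)}\ \prod_{x\in T}u_{g(x)}^{1/|F_{g(x)}|}\le\nu^{|T|}.$$

We finish with the path count of [11]. If minimum-weight matching fails for one Pauli type, some self-avoiding path of $n\ge d$ qubits joins opposite boundaries and has at least half its qubits in $E$. There are at most $d\,3^{n-1}$ such paths. Summing over two patches and two Pauli types gives
$$4\sum_{n\ge d}d\,3^{n-1}2^n\nu^{n/2}\le4d(36\nu)^{d/2}\le\tfrac12(324\nu)^{d/2},$$
where the last step uses $8d\le3^d$. ∎

### 6.4 Total Cost

*Proof of Theorem 1.* Lemma 3 gives the PBP bound and contributes at most $\varepsilon/2$ to the infidelity.

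For (a), $\nu=O(p)$, so Lemma 5 contributes at most $\frac12(Cp)^{d/2}\le\varepsilon/2$. Stage $j$ has $O(d^2/9^j)$ gadgets per LBP. Including the conversions that follow it, its volume is
$$O\big(d^2\,9^{-j}s_j^{1.1}\big)=O\big(d^2j^{1.1}3^{-0.9j}\big).\tag{1}$$
These terms sum to $O(d^2)$. The conversion between distillation and growth costs $O(L^{1.1}+(d\log d)^{1.1})$ per LBP. Adding the volume in Lemma 3 proves (a).

For (b), choose $h$ so that the terms of (1) with $j>h$ sum to at most $\xi d^2$. A bare tripling step needs one reset layer, one Hadamard layer and four CNOT layers, so it fits within one round. Since $a_j\le d/3^j+2$, the bare stages on both QPUs cost at most
$$2\sum_{j=1}^{J}(a_{j-1}a_j+a_{j-1}^2)\le2\cdot\frac43\cdot\frac98\,d^2+O(d)=3d^2+O(d).$$
Here $\nu=O(p^{1/w})$. With $c=1/(4w)$ and $p$ small enough, Lemma 5 contributes at most $p^{cd}/2\le\varepsilon/2$.

Outside F3, measurement outcomes determine only Pauli corrections. For $p_{\rm Bell}<0.189$ this is true of F3 too, so the whole quantum circuit is fixed in advance. ∎

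### 6.5 Comparison with Qlash and EB

**Takeaway 1. The two costs have no asymptotic tradeoff.** At fixed $p$, Theorem 1(a) matches both bounds of Observation 2 for every $K$.

**Takeaway 2. Molt-Lite beats every Qlash policy on both costs.** Fix $\gamma>0$, and set $\varepsilon=e^{-\gamma d}$, $K=1$ and $\xi=0.1$. Take $p\le p_1$ with $p^c\le e^{-\gamma}$. Observations 1 and 3 give, as $d\to\infty$,
$$\frac{M_{\text{Molt-Lite}}}{M_{\rm Qlash}}=O(1/d),\qquad
\frac{V_{\text{Molt-Lite}}}{V_{\rm Qlash}}\le0.775+o(1).$$
Against $d$-round EB, both ratios are $O(1/d)$.

**Takeaway 3. The allowed targets approach Qlash's noise floor.** Theorem 1(a) reaches $(Cp)^{d/2}$, while Qlash cannot go below $(p/2)^{(d+1)/2}$. For a target between these values, Molt needs a larger delivery distance. Any odd $d'\ge(d+1)\ln(2/p)/\ln(1/(Cp))$ suffices, and the ratio of logarithms tends to 1 as $p\to0$.

## 7 Complexity Analysis

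**Circuit duration.** Distillation takes $O(mr^{0.3})$ rounds, and growth takes $O(\sum_js_j^{0.1})$. The total is $O(\sqrt{d+L})$ rounds. As in [1], this excludes PBP generation.

**Classical processing.** Each shell decoder is a constant-size table. Exhaustive decoding of a distillation line takes $2^{O(L^{1/3})}$ time. For $p_{\rm Bell}<0.189$, preparation never waits for either, although the Pauli frame must eventually be computed. By comparison, Qlash reports that a 10 μs feedback delay with 1 μs rounds raises its volume to 2.26 times that of EB [1].

## 8 Related Work

**LBP preparation.** Constant amortized PBP cost is due to Pattison et al. [4], whose concatenation pattern our three passes resemble. Bonilla Ataides et al. achieve constant overhead with outputs in high-rate code blocks [6]. Increasing the protection as pairs become cleaner is the idea of grow-and-distil [5]. To our knowledge, these works do not give optimal PBP count and volume together for a single surface-code LBP.

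**Encoders and interfaces.** Tripling is a renormalization encoder in the tradition of [12, 13]. Preparing a state inside a concatenated code and then removing that code goes back to [14, 15], and efficient interfaces appear in [16]. Golowich and Guruswami give rarer qubits larger inner codes at constant total overhead [17], which is the closest precedent for Key Insight 2. Their code switching, like that of [18], amortizes over many blocks.

**The shell.** We combine teleportation-based correction [19], ancilla distillation across blocks [20, 21] and the sparse-error induction of [14]. The row and column batching parallels linear-communication secure computation [22]. Locally testable codes already provide low-overhead protection [21, 23], so we do not claim the shell's scaling as new. We give an elementary version because Molt needs individually protected qubits with adjustable strength.

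## 9 Concluding Remarks

**Summary.** Adaptive corner projection requires $\Omega(\log^2(1/\varepsilon))$ PBPs. Molt reduces this to the optimal $O(\log(1/\varepsilon))$ for one LBP, and to $O(1)$ per LBP in large batches, while keeping the optimal $O(d^2)$ volume. Molt-Lite's volume is asymptotically below that of the single round every Qlash policy must run.

**Limitation and Future Work.** The constants are extremely large, and the proved threshold is far below $10^{-3}$. We do not claim an improvement at Qlash's simulated point $d=7$, $p=10^{-3}$. Molt also needs long-range gates within a QPU, whereas EB and Qlash can run on a planar grid. A practical shell and a planar version with the same joint bounds are not provided here.
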